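\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\spn}{\operatorname{span}}

\title{The I/O complexity of generic computations\\ over all smooth algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The red-blue pebble game gives I/O lower bounds for the schedules of one
computational directed acyclic graph (CDAG). We show that, for \emph{every}
CDAG with generic real operations, the game with recomputation also determines
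the I/O complexity of the \emph{function} computed. Consider any program for this
function with a cache of $M$ real words, free to branch and to apply arbitrary
smooth maps to the cache. If it makes $Q$ transfers, then the CDAG can be pebbled
with $4Q$ transfers and $2M+b$ red pebbles, where $b$ is its black pebbling
number. Thus, with generic operations, the bounds known for Strassen's CDAG and
for the FFT graph hold against all such programs. We also prove that the explicit
matrix product $c_{ik}=\sum_j\log\Gamma(a_{ij}+b_{jk})$ has I/O complexity
$\Theta(n^3/\sqrt M+n^2)$ over all such programs, and so does its analogue for any
differentially transcendental function. Parallel versions are given. The proofs
use linear differential operators acting on K\"ahler differentials.
\end{abstract}

\section{Introduction}

Moving a word between levels of memory, or between processors, costs far more
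than operating on it, and a large theory bounds from below the number of words
that must be moved. Almost all of this theory concerns algorithms rather than
problems. One fixes a computational directed acyclic graph (CDAG), and assumes
that all its vertices are evaluated and that a memory word holds the value of one
vertex. A program that stores encodings of values, or reaches the outputs by
another route, escapes the bound.

Such programs can be better. Strassen's algorithm~\cite{Str} beats the bound for
the classical matrix product by using the distributive law. The question we
address is whether a saving must come from special identities of the operations,
or whether some general method of encoding and reorganizing a computation can
beat the best schedule. For exact computation with real numbers, we show that
there is no such method, whatever the CDAG.

\paragraph*{Previous and related work}

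Hong and Kung~\cite{HK} introduced the red-blue pebble game and the dominator
method. For a cache of $M$ words they proved that classical matrix multiplication
needs $\Omega(n^3/\sqrt M)$ transfers and that the FFT needs
$\Omega(n\log n/\log M)$. Irony, Toledo and Tiskin~\cite{ITT} treated parallel
matrix multiplication. The bound $\Omega((n/\sqrt M)^{\log_2 7}M)$ for Strassen's
algorithm was first proved for schedules that evaluate each vertex
once~\cite{BDHS,SHS}. Bilardi and De~Stefani~\cite{BDS} removed this assumption;
see also Nissim and Schwartz~\cite{NS}. Solomonik, Demmel and Hoefler~\cite{SDH}
allow the additions of a bilinear algorithm to be reorganized, with the
multiplications still prescribed.

Pebbling describes programs that can only apply uninterpreted operations to whole
values~\cite{PH}. It has also been related to programs that manipulate bits but
must query a random oracle to evaluate an operation~\cite{DNW,BRZ}. In both
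settings the model itself tells us when an operation is evaluated. Without such
an assumption, bounds of this kind can fail: Cook and Mertz~\cite{CM} evaluate
trees of arbitrary finite functions in less space than pebbling, and coding has
recently been used to speed up integer sorting in external memory~\cite{LLL}.

Computation by arbitrary smooth functions goes back to Hilbert's thirteenth
problem. Ostrowski~\cite{Ost} used differential transcendence to exclude
superpositions of functions of fewer variables, and Vitushkin and
Henkin~\cite{VH} studied linear superpositions. Abelson~\cite{Abe} bounded the
communication between two processors by the rank of a matrix of derivatives. The
usual counting and rank arguments do not give the bounds sought here. One
arbitrary function of $M$ variables has far more Taylor coefficients than all the
binary operations of a CDAG together, and Abelson's bound never exceeds the
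number of inputs.

\paragraph*{Our results}

Let $IO_G(M)$ be the I/O complexity of a CDAG $G$ in the red-blue pebble game,
with recomputation. Let $IO^*_f(M)$ be the least number of transfers of any
program that computes the function $f$ by arbitrary smooth operations in a cache
of $M$ words. The program may be tailored to $f$ in any way. Our main result
(Theorem~\ref{thm:main}) states that, if $f$ is computed by $G$ with generic
operations, then
\[
   \tfrac14\, IO_G\bigl(2M+b(G)\bigr)\;\le\; IO^*_f(M)\;\le\; IO_G(M).
\]
Here $b(G)$ is the least space in which $G$ can be pebbled. It is $O(\log n)$ for
Strassen's CDAG and for the FFT, and this term cannot be dropped in general.
``Generic'' is an algebraic independence condition, met by explicit entire
functions. The conclusion also holds for suitable polynomial operations with
integer coefficients (Proposition~\ref{prop:poly}).

The theorem gives a new meaning to the distinction studied in~\cite{BDS}. A lower
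bound that allows recomputation is a lower bound for a function. A lower bound
that forbids it need not be.

We also treat problems whose additions are ordinary additions, which a program is
free to exploit. For every differentially transcendental $h$, the products
$\sum_j h(a_{ij}b_{jk})$ and $\sum_j h(a_{ij}+b_{jk})$ require at least
$n^3/(2\sqrt{2M})-M$ transfers (Theorem~\ref{thm:mm}). This is tight up to a
constant factor. It covers $h=\log\Gamma$, and arbitrarily small analytic
perturbations of the ordinary matrix product.

The difficulty is that a program need not evaluate the operations of $G$, and may
create arbitrary terms that cancel much later. We attach to each computed word
its K\"ahler differential, and ask whether this is killed by a differential
operator whose symbol is nonzero in a given direction $\xi$. The property survives
all sums and cancellations. It can be lost only when $\xi$ lies in the span of the
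gradients of the words in cache, and a generic operation destroys it in the
directions of its operands. Hence the operands of each operation must at some
time be determined by the cache, in an order compatible with the edges. The tools
are classical: derivations acting on differentials are used as by
Johnson~\cite{Joh} and Ax~\cite{Ax}, and Lemma~\ref{lem:sum} is a standard fact
about characteristic varieties~\cite{HTT}, which we reprove.

We do \emph{not} obtain a lower bound over all algorithms for the ordinary matrix
product. A bound of $n^{2+\varepsilon}$ would show that its exponent $\omega$,
known to be at most $9/4$~\cite{OAI,ABZ}, exceeds $2$. Our results concern exact
real computation, not approximation or words of finite length.

Section~\ref{sec:prel} presents the model and the algebraic tools.
Section~\ref{sec:mm} treats matrix products, where the argument is simplest.
Section~\ref{sec:dag} treats arbitrary CDAGs. Both sections also cover a parallel
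model.

\section{Preliminaries}\label{sec:prel}

A CDAG $G$ is a finite directed acyclic graph with no parallel edges and no
isolated vertices. Its sources are the inputs $x_1,\dots,x_N$ and its sinks are
the outputs. Every non-input vertex $v$ carries an \emph{operation} $\varphi_v$,
and its value is $z_v=\varphi_v(z_{v,1},\dots,z_{v,r})$, where
$z_{v,1},\dots,z_{v,r}$ are the values of its predecessors. A \emph{dominator} of
a set $Z$ of vertices is a set that meets every path, possibly of length zero,
from an input to $Z$.

\paragraph*{Model}

In the red-blue pebble game the inputs start with blue pebbles and the outputs
must end with blue pebbles. A \emph{read} puts a red pebble on a vertex that has
a blue one, and a \emph{write} does the converse. At no cost, one may remove a
pebble, or put a red pebble on a non-input vertex whose predecessors are all red.
$IO_G(M)$ is the least number of reads and writes when at most $M$ red pebbles
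are present at a time. In the black pebble game there is one colour, and a vertex
may be pebbled whenever all its predecessors are. The least number of pebbles
with which every vertex can be pebbled at some time is $b(G)$. Recursive
evaluation gives $b(G)\le\Delta D+1$ for in-degree $\Delta$ and depth $D$.

A \emph{smooth program} works on real words, with a cache of $M$ words and an
unbounded slow memory. Initially the inputs are in slow memory and all other
words are zero. The program is a possibly infinite tree of instructions of four
kinds:
\begin{itemize}
\item read a word of slow memory into the cache;
\item write a word of the cache to slow memory;
\item replace a word of the cache by an arbitrary $C^\infty$ function of the
whole cache, defined on an open subset of $\R^M$;
\item branch on whether a word of the cache is negative, zero or positive.
\end{itemize}
It must halt after writing each output to its own cell. $IO^*_f(M)$ is the least
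$Q$ such that some program computes $f$ with at most $Q$ reads and writes on all
inputs in \emph{some} nonempty open set.

In the parallel model, $P$ processors with local memories of $M$ words use the
same operations and tests, and send words to one another. The inputs start in the
local memories and the outputs end there. $IO^*_f(P,M)$ is the least $Q$ such
that, on some nonempty open set, $f$ can be computed with no processor sending
and receiving more than $Q$ words in total.

\paragraph*{Preliminary definitions}

Let $\F$ be a field of characteristic zero and let $K$ be the fraction field of
$\F[[X_1,\dots,X_N]]$. Put $\partial_i=\partial/\partial X_i$ and
$\nabla w=(\partial_1w,\dots,\partial_Nw)\in K^N$. \emph{All spans and ranks are
over $K$.} Outside Appendix~\ref{app:poly} we take $\F=\R$, fix a base point
$x^0$, and replace each smooth function by its Taylor series at $x^0$, so that
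$x_i=x^0_i+X_i$.

\begin{definition}[Network]
A \emph{network} consists of a finite list of elements of $K$, called
\emph{words}, that begins with $x_1,\dots,x_N$, and of \emph{segments}
$\sigma=1,\dots,S$. Each segment has a set of words as its \emph{arguments}. Each
non-input word is a \emph{result} of one segment, and its gradient lies in the
span of the gradients of those arguments of the segment that precede it in the
list. We put
\[
   E_\sigma=\spn\{\nabla u: u\text{ is an argument of }\sigma\}.
\]
The network has \emph{width} $m$ if every segment has at most $m$ arguments and
at most $m$ results. It is \emph{sequential} if the results are listed in the
order of their segments, and every argument is an input or a result of an earlier
segment. It \emph{computes} $f=(y_1,\dots,y_q)$ if every $y_o$ is a word.
\end{definition}

\begin{lemma}\label{lem:net}
Suppose that a smooth program computes $f=(y_1,\dots,y_q)$ at cost at most $Q$ on
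a nonempty open set. For all base points in some nonempty open set, $f$ is
computed by a network as follows.
\begin{enumerate}
\item[(a)] In the sequential model, the network is sequential, has width $2M$,
and has at most $Q/M+1$ segments. Their numbers of arguments sum to at most
$2Q-q$.
\item[(b)] In the parallel model, it has width $2M$ and at most $P(Q/M+1)$
segments.
\item[(c)] In the parallel model with any $M$, if each processor starts with at
most $g$ inputs and is responsible for at most $g$ outputs, there is also a
network with $P$ segments and width $Q+g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The program has countably many finite paths. The inputs that follow a given path
form the intersection of an open and a closed set, and such a set is nowhere
dense if its interior is empty. By Baire's theorem, one path is followed on a
nonempty open set on which the program is correct. There, all words are smooth
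functions of the inputs.

(a) Cut the path into segments of $M$ transfers, the last possibly fewer. The
arguments of a segment are the words in cache at its start and the words it
reads, omitting the initial zeros. Its results are the words it writes and,
unless it is last, the words in cache at its end. Each result is a smooth
function of the arguments, so the chain rule gives the condition on gradients.
There are at most $Q-q$ reads. Each segment after the first inherits at most $M$
words from a segment with $M$ transfers, so at most $Q$ words are inherited in
all.

(b) Cut the execution of each processor in the same way, with receiving and
sending in place of reading and writing. Count its final memory among the
results, and list all words in an order compatible with causality.

(c) Use one segment per processor. Its arguments are its inputs and the words it
receives. Its results are its outputs and the words it sends.
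\end{proof}

\paragraph*{Properties of differentials}

Let $\Omega_K$ be the $K$-vector space of K\"ahler differentials of $K$ over
$\Q$, with its universal derivation $d:K\to\Omega_K$. This space is much larger
than the space of ordinary differential forms: in general
$dw\ne\sum_i(\partial_iw)\,dx_i$. We use two standard facts (see~\cite{Ax,Joh}).
First, elements of $K$ that are algebraically independent over $\Q$ have linearly
independent differentials. Second, the $\partial_i$ act on $\Omega_K$ as commuting
additive maps, by
\[
   \partial_i(a\,dw)=(\partial_ia)\,dw+a\,d(\partial_iw).
\]
Thus $\Omega_K$ is a left module over the ring $\D$ of operators
$L=\sum_\alpha a_\alpha\partial^\alpha$ with $a_\alpha\in K$. If $L\ne0$ has order
$s$, its \emph{symbol} is the polynomial
$\widehat L(\xi)=\sum_{|\alpha|=s}a_\alpha\xi^\alpha$. The symbol of a product is
the product of the symbols.

\begin{definition}[Regular differential]
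Let $0\ne\xi\in K^N$. An element $\eta\in\Omega_K$ is \emph{$\xi$-regular} if
$L\eta=0$ for some nonzero $L\in\D$ with $\widehat L(\xi)\ne0$.
\end{definition}

The $dx_i$ and the differentials of constants are killed by every $\partial_j$,
so they are $\xi$-regular for every $\xi\neq0$. The next lemma, proved in
Appendix~\ref{app:sum}, is the one that handles cancellations.

\begin{lemma}\label{lem:sum}
The $\xi$-regular elements form a $K$-linear subspace of $\Omega_K$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $u_1,\dots,u_r\in K$ have linearly independent gradients, and suppose that
$\nabla w=\sum_jc_j\nabla u_j$. Then $\eta=dw-\sum_jc_j\,du_j$ is $\xi$-regular
for every $\xi\notin\spn\{\nabla u_1,\dots,\nabla u_r\}$.
\end{lemma}

\begin{proof}
Choose $L=\sum_ia_i\partial_i$ with $Lu_j=0$ for all $j$ and
$\widehat L(\xi)\ne0$. Since $\partial_iw=\sum_jc_j\partial_iu_j$, we have
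\[
  \partial_i\eta=\sum_j\bigl((\partial_iu_j)\,dc_j-(\partial_ic_j)\,du_j\bigr),
  \qquad\text{hence}\qquad L\eta=-\sum_j(Lc_j)\,du_j .
\]
The equality $\partial_i\partial_lw=\partial_l\partial_iw$ gives
$\sum_j(\partial_ic_j\,\partial_lu_j-\partial_lc_j\,\partial_iu_j)=0$. Multiplying
by $a_i$ and summing over $i$ gives $\sum_j(Lc_j)\nabla u_j=0$. So $Lc_j=0$ for
all $j$, and $L\eta=0$.
\end{proof}

Let $w$ be a result of a segment $\sigma$. Among the arguments of $\sigma$ that
precede $w$, choose a maximal set $u_1,\dots,u_r$ with independent gradients, and
let $\theta_w=dw-\sum_jc_j\,du_j$ be as in Lemma~\ref{lem:local}. That lemma, and
induction along the list, give two properties of every network.
\begin{itemize}
\item[(N1)] If $w$ is a result of $\sigma$, then $\theta_w$ is $\xi$-regular for
every $\xi\notin E_\sigma$.
\item[(N2)] For every word $w$, the differential $dw$ is a linear combination of
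the $dx_i$ and of the $\theta_{w'}$ with $w'$ no later than $w$.
\end{itemize}

The last lemma of this section goes in the opposite direction. Suppose that
$z_v=\varphi_v(z_{v,1},\dots,z_{v,r})$, and let $e_j$ denote the $j$-th unit
multi-index. We write
\begin{equation}\label{eq:eta}
\begin{gathered}
  \varphi_{v,\alpha}=(\partial^\alpha\varphi_v)(z_{v,1},\dots,z_{v,r}),\qquad
  F_v=\spn\{\nabla z_{v,1},\dots,\nabla z_{v,r}\},\\
  \eta_v=dz_v-\sum_j\varphi_{v,e_j}\,dz_{v,j}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:irreg}
Let $v$ range over a finite set, and suppose that all the $\varphi_{v,\alpha}$
with $|\alpha|\ge1$ are algebraically independent over $\Q$. If
$\sum_v\lambda_v\eta_v$ is $\xi$-regular, where $\lambda_v\in K$, then
$\lambda_v=0$ for every $v$ with $\xi\in F_v$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the finite-dimensional span of all the $dz_v$ and $dz_{v,j}$.
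The $d\varphi_{v,\alpha}$ with $|\alpha|\ge1$ are linearly independent. So there
is an $s_0\ge1$ such that any combination of them that lies in $\Omega_0$
involves only indices with $|\alpha|<s_0$.

Put $\eta_{v,\alpha}=d\varphi_{v,\alpha}-\sum_j\varphi_{v,\alpha+e_j}\,dz_{v,j}$,
so that $\eta_{v,0}=\eta_v\in\Omega_0$. Apply $\partial_i$ and use the chain rule.
The terms in $d(\partial_iz_{v,j})$ cancel, leaving
\begin{equation}\label{eq:shift}
   \partial_i\eta_{v,\alpha}=\sum_j(\partial_iz_{v,j})\,\eta_{v,\alpha+e_j}.
\end{equation}
Let $L$ kill $\sum_v\lambda_v\eta_v$, with $\widehat L(\xi)\ne0$. Multiplying $L$
on the left by a power of some $\partial_i$ with $\xi_i\ne0$, we may assume that
its order $s$ is at least $s_0$. By~\eqref{eq:shift},
$L(\lambda_v\eta_v)=\sum_{|\alpha|\le s}c_{v,\alpha}\eta_{v,\alpha}$, where
\begin{equation}\label{eq:top}
   \sum_{|\alpha|=s}c_{v,\alpha}\,t^\alpha
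   =\lambda_v\,\widehat L\Bigl(\sum_jt_j\nabla z_{v,j}\Bigr)
\end{equation}
as polynomials in $t$. Summing over $v$ shows that
$\sum_v\sum_{1\le|\alpha|\le s}c_{v,\alpha}\,d\varphi_{v,\alpha}$ lies in
$\Omega_0$. Hence $c_{v,\alpha}=0$ whenever $|\alpha|=s$. By~\eqref{eq:top},
$\lambda_v\widehat L$ vanishes on $F_v$, and the claim follows.
\end{proof}

\section{Lower bounds for generalized matrix products}\label{sec:mm}

A function $h$, analytic on an interval, is \emph{differentially transcendental}
if $t,h(t),h'(t),\dots$ satisfy no nontrivial polynomial relation. H\"older~\cite{Hol}
proved that $\Gamma$ has this property. It follows that $\log\Gamma$ has it too,
as does $t+\varepsilon\log\Gamma(t)$ for every $\varepsilon\ne0$. For such an $h$
and a nonconstant polynomial $\ell$, the functions $h'(\ell),h''(\ell),\dots$ are
algebraically independent. Since they are analytic, so are their Taylor series at
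any point.

The next lemma shows that every term of a sum must be handled by segments whose
arguments determine it, and that its effect on the outputs must pass through the
results of these segments.

\begin{lemma}\label{lem:cover}
Let $\ell_e$ be finitely many polynomials in $x$, with nonzero and pairwise
non-proportional gradients. Let $z_e=h_e(\ell_e)$, and suppose that for each $e$
the elements $h_e'(\ell_e),h_e''(\ell_e),\dots$ are algebraically independent over
$\Q$. Let $f=(y_1,\dots,y_q)$ be a rational function of $x$ and the $z_e$, and put
$\lambda_e=\partial f/\partial z_e\in K^q$.

For any network of width $m$ that computes $f$, there are subspaces
$\Lambda_\sigma\subseteq K^q$ of dimension at most $m$ such that, for every $e$,
\[
   \lambda_e\in\sum_{\sigma\,:\,\nabla\ell_e\in E_\sigma}\Lambda_\sigma .
\]
\end{lemma}

\begin{proof}
Put $\eta_e=dz_e-h_e'(\ell_e)\,d\ell_e$. We expand $df=(dy_1,\dots,dy_q)$ in two
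ways, from the formula for $f$ and by (N2). Modulo the $dx_i$ and the
differentials of constants, this gives
\begin{equation}\label{eq:two}
   \sum_e\lambda_e\,\eta_e\;\equiv\;\sum_w\kappa_w\,\theta_w ,
\end{equation}
where $w$ ranges over the results and $\kappa_w\in K^q$. Let $\Lambda_\sigma$ be
the span of the $\kappa_w$ over the results $w$ of $\sigma$.

Fix $e$ and put $\xi=\nabla\ell_e$. Let $\mu$ be any linear form on $K^q$ that
vanishes on every $\Lambda_\sigma$ with $\xi\in E_\sigma$, and apply $\mu$
to~\eqref{eq:two}. The terms left on the right are $\xi$-regular by (N1). Every
$\eta_{e'}$ with $e'\ne e$ is $\xi$-regular by Lemma~\ref{lem:local}, since $\xi$
is not proportional to $\nabla\ell_{e'}$. By Lemma~\ref{lem:sum},
$\mu(\lambda_e)\eta_e$ is $\xi$-regular. Lemma~\ref{lem:irreg}, applied to the
single operation $h_e$, gives $\mu(\lambda_e)=0$. As this holds for all such
$\mu$, the claim follows.
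\end{proof}

\begin{theorem}[I/O complexity of generalized matrix products]\label{thm:mm}
Let $h$ be differentially transcendental, and let $\ell(a,b)$ be a polynomial that
depends on both variables, such as $ab$ or $a+b$. Let $f$ map two $n\times n$
matrices to the matrix with entries
$c_{ik}=\sum_{j=1}^nh\bigl(\ell(a_{ij},b_{jk})\bigr)$. On a sequential machine,
\begin{equation}\label{eq:mmseq}
   IO^*_f(M)\ge\frac{n^3}{2\sqrt{2M}}-M .
\end{equation}
On $P$ processors,
\begin{equation}\label{eq:mmpar}
   IO^*_f(P,M)\ge\frac{n^3}{2P\sqrt{2M}}-M .
\end{equation}
Moreover, if each processor starts with at most $2n^2/P$ inputs and is responsible
for at most $2n^2/P$ outputs, then, whatever $M$ is, some processor sends and
receives at least $n^2/P^{2/3}-2n^2/P$ words.
\end{theorem}

\begin{proof}
We show that any network of width $m$ with $S$ segments that computes $f$
satisfies
\begin{equation}\label{eq:lw}
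   n^3\le S\,m^{3/2}.
\end{equation}
The three claims then follow from the three parts of Lemma~\ref{lem:net}.

The gradient of $\ell_{ijk}=\ell(a_{ij},b_{jk})$ is nonzero exactly in the
coordinates $a_{ij}$ and $b_{jk}$. So Lemma~\ref{lem:cover} applies, and
$\lambda_{ijk}$ is the unit vector of the output $c_{ik}$. Let
\[
   J_{\sigma j}=\{(i,k):\nabla\ell_{ijk}\in E_\sigma\},
\]
and let $\rho_{\sigma j}$ be the rank of the corresponding gradients. Different
values of $j$ involve disjoint sets of coordinates, so
$\sum_j\rho_{\sigma j}\le\dim E_\sigma\le m$.

Pairs of $J_{\sigma j}$ with distinct first indices have independent gradients,
and so do pairs with distinct second indices. Therefore at most
$\rho_{\sigma j}$ values of each index occur, and
$|J_{\sigma j}|\le\rho_{\sigma j}^2$.

Fix $j$, and call $\sigma$ \emph{heavy} if $|J_{\sigma j}|>m$. If $(i,k)$ belongs
to $J_{\sigma j}$ only for heavy $\sigma$, then by Lemma~\ref{lem:cover} its unit
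vector lies in the sum of the spaces $\Lambda_\sigma$ of the heavy segments. The
number of such pairs is thus at most $m$ times the number of heavy segments. Every
other pair lies in $J_{\sigma j}$ for a segment that is not heavy. Hence
\[
   n^2\le\sum_\sigma\min\{m,|J_{\sigma j}|\}
      \le\sum_\sigma\sqrt{m\,|J_{\sigma j}|}
      \le\sqrt m\sum_\sigma\rho_{\sigma j}.
\]
Summing over $j$ gives~\eqref{eq:lw}.
\end{proof}

Every program writes $n^2$ outputs, and the usual blocked schedule makes
$O(n^3/\sqrt M+n^2)$ transfers. So $IO^*_f(M)=\Theta(n^3/\sqrt M+n^2)$ for all
$M\ge3$.

Lemma~\ref{lem:cover} applies to other problems of this form. For attention with
the exponential function, a tiling with $O(n^2r^2/M)$ transfers is known when
$r^2\le M\le nr$~\cite{Dao}, and Saha and Ye~\cite{SY} proved lower bounds for
algorithms that compute all the scores $q_i\cdot k_j$. With a differentially
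transcendental function in place of the exponential, no such assumption is needed.

\begin{corollary}
Let $h$ be positive and differentially transcendental, and let $n\ge2$. Let $f$
map $q_i,k_j,v_j\in\R^r$ $(1\le i,j\le n)$ to the $n$ vectors
$\sum_jh(q_i\cdot k_j)v_j\big/\sum_jh(q_i\cdot k_j)$. Then
$IO^*_f(M)\ge\frac18\min\{n^2,\,n^2r^2/M\}-M$.
\end{corollary}

\begin{proof}
All the vectors $\lambda_{ij}$ are nonzero, so each $\nabla(q_i\cdot k_j)$ lies in
some $E_\sigma$. Fix $\sigma$, and suppose that it has $n_i$ such pairs in row
$i$. Any $r$ of the vectors $k_j$ are independent over $K$. Projecting the
gradients on the $q$-coordinates thus gives $\sum_i\min\{n_i,r\}\le2M$. So the
rows with $n_i<r$ contain at most $2M$ pairs, and there are at most $2M/r$ other
rows. The same holds for columns. Hence $\sigma$ has at most $4M+4M^2/r^2$ pairs,
and Lemma~\ref{lem:net}(a) gives the bound.
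\end{proof}

\section{Lower bounds for arbitrary CDAGs}\label{sec:dag}

In the previous section the nonlinear operations were applied to polynomials in
the inputs, and the order of the segments played no role. We now allow arbitrary
compositions, and recover an entire pebbling from the program.

\begin{definition}[Generic operations]
The operations of $G$ are \emph{generic} if they are everywhere real analytic and
the functions $\varphi_{v,\alpha}$ of $x$ in~\eqref{eq:eta}, over all non-input
vertices $v$ and all $|\alpha|\ge1$, are algebraically independent over $\Q$.
\end{definition}

By analyticity, their Taylor series at any base point are then independent too.
For an example, take
\[
   \varphi_v(t)=\sum_{|\alpha|\ge1}c_{v,\alpha}\,\frac{t^\alpha}{\alpha!}
\]
with algebraically independent $c_{v,\alpha}\in[0,1]$. These operations are
generic, because $\varphi_{v,\alpha}=c_{v,\alpha}$ at $x=0$. Independent uniform
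coefficients work with probability one. So do the explicit numbers
$c_{v,\alpha}=\exp(-\sqrt{p_{v,\alpha}})$, with distinct primes $p_{v,\alpha}$, by
the Lindemann--Weierstrass theorem.

In this section the operations are generic and $f$ is the function computed by
$G$. Give the edge entering $v$ from its $j$-th predecessor the weight
$\varphi_{v,e_j}$. Let $\lambda_{vu}$ be the sum, over all paths from $v$ to $u$,
of the product of their edge weights, with $\lambda_{vv}=1$. The weights are
algebraically independent, so $\lambda_{vu}\ne0$ whenever such a path exists.

\begin{lemma}\label{lem:rank}
Every set $Z$ of vertices has a dominator of size at most
$\dim\spn\{\nabla z_u:u\in Z\}$.
\end{lemma}

\begin{proof}
Let $r$ be the size of a minimum dominator. By Menger's theorem there are $r$
vertex-disjoint paths from a set $I'$ of inputs to a set $Z'\subseteq Z$. By the
chain rule, $\partial_iz_u=\lambda_{x_iu}$. By Lindstr\"om's lemma~\cite{Lin}, the
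determinant of $(\lambda_{xu})_{x\in I',u\in Z'}$ is the signed sum of the weights
of all systems of vertex-disjoint paths from $I'$ to $Z'$. Distinct systems have
distinct edge sets, and hence give distinct monomials in the weights. So the
determinant is nonzero.
\end{proof}

We say that a segment $\sigma$ \emph{exposes} a non-input vertex $v$ if
$F_v\subseteq E_\sigma$, that is, if the gradients of all the operands of $v$ lie
in $E_\sigma$.

\begin{lemma}\label{lem:expose}
In any network that computes $f$, every non-input vertex is exposed by some
segment. Let $\tau(v)$ be the first segment that exposes $v$, and put $\tau(v)=0$
for inputs. If the network is sequential, then $\tau(u)\le\tau(v)$ for every edge
$(u,v)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:eta} and induction along $G$,
\[
   dz_u=\sum_{v\text{ non-input}}\lambda_{vu}\,\eta_v+\sum_i(\partial_iz_u)\,dx_i .
\]
Lemmas~\ref{lem:sum} and~\ref{lem:irreg} therefore give:
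\begin{itemize}
\item[$(*)$] if a non-input vertex $v$ has a path to $u$, possibly of length zero,
and $0\ne\xi\in F_v$, then $dz_u$ is not $\xi$-regular.
\end{itemize}
We also use that $F_v\ne0$, by Lemma~\ref{lem:rank}, and that a vector space over
the infinite field $K$ is not a finite union of proper subspaces.

Suppose that no segment exposes $v$. Choose a nonzero $\xi\in F_v$ outside all the
$E_\sigma$. By (N1), (N2) and Lemma~\ref{lem:sum}, the differential of every word
is $\xi$-regular. But $v$ has a path to an output, whose value is a word. This
contradicts $(*)$.

Now let the network be sequential, and suppose that $\tau(u)>\tau(v)=\sigma$ for
an edge $(u,v)$. Then $u$ is not an input, and we can choose $\xi\in F_u$ outside
$E_1\cup\dots\cup E_\sigma$. The arguments of $\sigma$ are inputs or results of
earlier segments, so their differentials are $\xi$-regular as before. Moreover
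$\nabla z_u\in F_v\subseteq E_\sigma$. Apply Lemma~\ref{lem:local} to $w=z_u$ and
to arguments of $\sigma$ whose gradients form a basis of $E_\sigma$. With
Lemma~\ref{lem:sum}, it shows that $dz_u$ is $\xi$-regular. This contradicts
$(*)$ for the path of length zero from $u$ to itself.
\end{proof}

We can now prove the main result.

\begin{theorem}[Optimality of the red-blue pebble game]\label{thm:main}
Let $G$ be any CDAG with generic operations, and let $f$ be the function that it
computes. For every $M$,
\begin{equation}\label{eq:main}
   \tfrac14\,IO_G\bigl(2M+b(G)\bigr)\;\le\;IO^*_f(M)\;\le\;IO_G(M).
\end{equation}
\end{theorem}

\begin{proof}
A pebbling is a smooth program, which gives the second inequality. For the first,
take a program of cost $Q$ and the sequential network of Lemma~\ref{lem:net}(a).
By Lemma~\ref{lem:expose}, the sets $V_\sigma=\{v:\tau(v)=\sigma\}$, for
$1\le\sigma\le S$, partition the non-input vertices, and $\tau$ does not decrease
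along edges.

Let $Z_\sigma$ be the set of vertices outside $V_\sigma$ that have a successor in
$V_\sigma$, and let $D_\sigma$ be a minimum dominator of $Z_\sigma$. This set has
three properties.
\begin{enumerate}
\item[(i)] $|D_\sigma|\le\dim E_\sigma\le2M$. Indeed $\nabla z_u\in E_\sigma$ for
all $u\in Z_\sigma$, and Lemma~\ref{lem:rank} applies.
\item[(ii)] $\tau<\sigma$ on $D_\sigma$. This holds on $Z_\sigma$, and by
minimality every vertex of $D_\sigma$ has a path to $Z_\sigma$.
\item[(iii)] $D_\sigma$ dominates $V_\sigma$, since a path from an input enters
$V_\sigma$ from $Z_\sigma$.
\end{enumerate}
Call a vertex \emph{needed} if it is an output or belongs to some $D_\sigma$. We
pebble $G$ in phases $\sigma=1,\dots,S$. At the start of phase $\sigma$ there are
no red pebbles, and all needed vertices with $\tau<\sigma$ are blue.

In phase $\sigma$ we first read $D_\sigma$, which is possible by (ii), and we keep
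it red throughout the phase. Let $H$ be the set of vertices outside $D_\sigma$
that are dominated by $D_\sigma$. It contains no input, and all predecessors of
its vertices lie in $H\cup D_\sigma$. By (ii) and (iii), $V_\sigma\subseteq H$.

Take a black pebbling of $G$ that visits every vertex with $b(G)$ pebbles. Replay
its moves on $H$ with red pebbles, ignoring all its other moves. Every placement
is legal, because the predecessors in $H$ are pebbled as in the black pebbling and
the others lie in $D_\sigma$. We write each needed vertex of $V_\sigma$ when it
first becomes red. At the end of the phase we remove all red pebbles.

By (i), at most $2M+b(G)$ red pebbles are used. Let $q$ be the number of outputs.
By (i) and Lemma~\ref{lem:net}(a), the number of reads is
$\sum_\sigma|D_\sigma|\le2Q-q$. Each needed vertex is written at most once, so
there are at most $\sum_\sigma|D_\sigma|+q\le2Q$ writes. The total is at most $4Q$.
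\end{proof}

The term $b(G)$ is necessary. If $G$ has one input and one output, then
$IO^*_f(1)=2$, whereas a pebbling with $8$ transfers needs at least $b(G)-8$ red
pebbles.

Recomputation is also necessary. Let one input feed vertices $v_1,\dots,v_n$, and
let a chain consume $v_1,\dots,v_n$ in order twice. Here $b(G)\le4$ and
$IO^*_f(1)=2$. A schedule without recomputation must still hold all the $v_i$
halfway along the chain, so it makes at least $n-M$ writes.

Bounds proved by counting vertices with a small dominator transfer directly,
without the term $b(G)$, and also in the parallel model.

\begin{corollary}\label{cor:dom}
Let $Z$ be a set of non-input vertices of $G$, and suppose that every subset of
$Z$ with a dominator of size at most $2M$ has at most $U$ elements. With generic
operations,
\[
   IO^*_f(M)\ge M\Bigl(\frac{|Z|}{U}-1\Bigr),\qquad
   IO^*_f(P,M)\ge M\Bigl(\frac{|Z|}{PU}-1\Bigr).
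\]
In particular, let $G$ be the CDAG of Strassen's algorithm for $n\times n$
matrices, where $n\ge4\sqrt M$ is a power of two, with generic operations at its
vertices. Then
\[
   IO^*_f(M)\ge\Bigl(\frac{n}{4\sqrt M}\Bigr)^{\log_27}M-M,\qquad
   IO^*_f(P,M)\ge\Bigl(\frac{n}{4\sqrt M}\Bigr)^{\log_27}\frac MP-M .
\]
\end{corollary}

\begin{proof}
If $\sigma$ exposes $v$, then $\nabla z_v\in F_v\subseteq E_\sigma$. By
Lemma~\ref{lem:rank}, a segment of a network of width $2M$ therefore exposes at
most $U$ vertices of $Z$. By Lemma~\ref{lem:expose} there are at least $|Z|/U$
segments, and Lemma~\ref{lem:net} gives the general bounds.

For Strassen's CDAG, let $M'$ be the power of four with $M<M'\le4M$. Let $Z$
consist of the outputs of the subproblems of size $2\sqrt{M'}$, so that
$|Z|=4M'\bigl(n/(2\sqrt{M'})\bigr)^{\log_27}$. Bilardi and
De~Stefani~\cite[Section~4]{BDS} prove that every dominator of $4M'$ vertices of
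$Z$ has size at least $2M'$. Since $2M'>2M$, we may take $U=4M'$.
\end{proof}

Similarly, in the $n$-point FFT graph a set with a dominator of size at most
$m\ge2$ has at most $2m\log_2m$ vertices~\cite{HK}. With generic operations, all
smooth programs for it thus make $\Omega(n\log n/\log M)$ transfers, for
$2\le M\le n$.

Finally, transcendental operations are not essential. The following statement,
proved in Appendix~\ref{app:poly}, applies in particular to all arithmetic
straight-line programs. Its proof gives no useful bound on the degrees.

\begin{proposition}\label{prop:poly}
For every CDAG there are polynomial operations with integer coefficients for which
\eqref{eq:main} holds for all $M$. For every $n$ there is a polynomial
$h\in\Q[t]$ for which \eqref{eq:mmseq} holds for all $M$, with $\ell(a,b)=a+b$.
\end{proposition}

\section{Conclusions}

For generic real operations, the best schedule of a CDAG is essentially as good
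as the best algorithm for its function, provided that the schedule may recompute.
Beyond constant factors, and the space needed to pebble the graph at all, any
further saving in I/O must use special properties of the operations.

The method stops at operations that satisfy algebraic differential equations,
since Lemma~\ref{lem:irreg} fails for them. It would be of particular interest to
prove Theorem~\ref{thm:mm} for $\sum_j\exp(a_{ij}b_{jk})$, or the corresponding
bound for softmax attention. We also leave open whether black pebbling describes
the space and the space--time tradeoffs of smooth programs, and whether an
analogue of Theorem~\ref{thm:main} holds for words of finite length.

\appendix

\section{Properties of regular differentials}\label{app:sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
If $L\eta=0$ and $0\ne a\in K$, then the operator $La^{-1}$ kills $a\eta$ and has
symbol $a^{-1}\widehat L$. It remains to treat sums. Let $L_1\eta_1=L_2\eta_2=0$,
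with both symbols nonzero at $\xi$. It suffices to find
$L\in\D L_1\cap\D L_2$ with $\widehat L(\xi)\ne0$.

Let $\D_j$ be the space of operators of order at most $j$, with $\D_j=0$ for
$j<0$. Put $A=\D/\D L_1\oplus\D/\D L_2$ and $\mathbf 1=(1,1)\in A$, and let $A_j$
be the image of $\D_j\oplus\D_j$ in $A$. We claim that there is an integer
$c\ge0$ such that
\begin{equation}\label{eq:ar}
   \D\mathbf 1\cap A_j\subseteq\D_{j+c}\mathbf 1\qquad\text{for all }j.
\end{equation}
Put $B_j=\D\mathbf 1\cap A_j$. The graded module $\bigoplus_jA_j/A_{j-1}$ is
generated by two elements over $\bigoplus_j\D_j/\D_{j-1}$, which is a polynomial
ring over $K$. By Hilbert's basis theorem, its submodule
$\bigoplus_jB_j/B_{j-1}$ is generated by the classes of finitely many elements
$R_i\mathbf 1\in B_{j_i}$, with $j_i\ge0$. Induction on $j$ gives
$B_j=\sum_i\D_{j-j_i}R_i\mathbf 1$. So \eqref{eq:ar} holds for any $c$ that bounds
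the orders of the $R_i$.

Let $\Pi=L_1L_2$, of order $s$. For $R\in\D_j$, the operator $\Pi R$ agrees with
both $RL_2L_1$ and $RL_1L_2$ modulo $\D_{j+s-1}$. Therefore
$\Pi A_j\subseteq A_{j+s-1}$, and
$\Pi^{c+1}\mathbf 1\in A_{(c+1)(s-1)}$. By~\eqref{eq:ar},
$\Pi^{c+1}\mathbf 1=R\mathbf 1$ for some $R\in\D_{(c+1)s-1}$. The operator
$L=\Pi^{c+1}-R$ kills $\mathbf 1$, so it lies in $\D L_1\cap\D L_2$. Its symbol is
$(\widehat L_1\widehat L_2)^{c+1}$, which is nonzero at $\xi$.
\end{proof}

\section{Polynomial operations}\label{app:poly}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Consider first a CDAG $G$. Only the left inequality of~\eqref{eq:main} needs
proof, and it is trivial for programs of cost above $B=IO_G(b(G))$.

The \emph{shape} of a sequential network specifies which positions in the list are
the arguments and the results of each segment, and which are the outputs. The
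network in Lemma~\ref{lem:net}(a) has a single segment if $Q\le M$, so its width
is always at most $2Q$. Programs of cost at most $B$ therefore give finitely many
shapes, over all $M$.

Let $c=(c_{v,\alpha})_{|\alpha|\ge1}$ be indeterminates. Give $G$ the inputs $X_i$
and the formal operations $\varphi_v(t)=\sum_{|\alpha|\ge1}c_{v,\alpha}t^\alpha$.
For a given shape, express each result as a power series in the arguments of its
segment, with zero constant term and unknown coefficients. Requiring the network
to compute the outputs of $G$ gives a countable system of polynomial equations in
these unknowns, with coefficients in $\Z[c]$. Call the shape \emph{feasible} if
the system has a solution in some extension field $\F$ of $\Q(c)$.

A feasible shape is the shape of a network over $\F$ that computes the outputs of
$G$. Here the $\varphi_{v,\alpha}$ with $|\alpha|\ge1$ are algebraically
independent, because their constant terms are $\alpha!\,c_{v,\alpha}$.
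Lemmas~\ref{lem:rank} and~\ref{lem:expose} use nothing else about the operations.
So the proof of Theorem~\ref{thm:main} yields the required pebbling for any program
whose shape is feasible.

If a shape is infeasible, its equations generate the unit ideal over $\Q(c)$.
Clearing denominators, the ideal that they generate over $\Z[c]$ contains a
nonzero element of $\Z[c]$. Let $T$ be the product of one such element for each
infeasible shape. It involves finitely many of the $c_{v,\alpha}$. Choose
polynomial operations with zero constant terms and integer coefficients at which
$T\ne0$.

For these operations, let $c(x)$ be the family of Taylor coefficients of positive
order of each $\varphi_v$, taken at the values of its operands on input $x$. Then
$T(c(x))$ is a polynomial in $x$, and it is nonzero at $x=0$. Given a program of
cost at most $B$, we may therefore choose the base point in Lemma~\ref{lem:net}
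with $T(c(x^0))\ne0$. Subtract from every word its value at $x^0$, and expand each
result in the arguments of its segment. This gives a real solution of the system
of its shape, with $c$ specialized to $c(x^0)$. If the shape were infeasible, this
would force $T(c(x^0))=0$. So it is feasible, which proves the first claim.

For the matrix product, take $B=n^3$ and use a separate series
$h_{ijk}(t)=\sum_{s\ge1}c_{ijk,s}t^s$ for each term. Lemma~\ref{lem:cover} allows
this, so every feasible shape satisfies~\eqref{eq:lw}. Define $T$ as before.
Choose a rational input at which the $n^3$ sums $a_{ij}+b_{jk}$ are distinct. By
Hermite interpolation, there is an $h\in\Q[t]$ whose Taylor coefficients at these
sums make $T$ nonzero. The rest of the argument is unchanged.
\end{proof}

\end{document}
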